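\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}

\title[Strong dominability of stratified Oka manifolds]{An elementary proof of the strong dominability \\ of stratified Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Forstneri\v c and L\'arusson that every stratified Oka manifold is strongly dominable. Only the open stratum is used. We glue a coordinate chart to a single holomorphic map from $\C^*\times\C^{n-1}$ into that stratum. The gluing takes place on an explicit Fatou-Bieberbach domain, where it comes down to one application of the contraction principle.
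\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Oka manifolds are the targets for which maps from Stein manifolds obey the homotopy principle, with approximation, interpolation, and parameters. The notion grew out of the work of Gromov \cite{Gromov} and was formalised by Forstneri\v c \cite{Forstneric2009}; the standard reference is \cite{Forstneric2011}. Of the definition of an Oka manifold $Y$, as given in \cite{FL}, we need only the following part.

\smallskip\noindent
\textbf{Approximation property.} If $K$ is a holomorphically convex compact subset of a Stein manifold $S$, then every continuous map $S\to Y$ that is holomorphic near $K$ is a uniform limit on $K$ of holomorphic maps $S\to Y$.
\smallskip

This paper is about two related notions from \cite{FL}.

\begin{definition}
Let $X$ be a connected complex manifold of dimension $n$.

(a) $X$ is \textit{stratified Oka} if there are closed complex subvarieties $X=X_0\supset X_1\supset\cdots\supset X_m=\varnothing$ for which all connected components of the sets $X_{j-1}\setminus X_j$ are Oka manifolds.

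(b) $X$ is \textit{dominable at} $x\in X$ if some holomorphic map $\C^n\to X$ takes $0$ to $x$ and has invertible differential at $0$. If this holds for all $x\in X$, then $X$ is \textit{strongly dominable}.
\end{definition}

Our purpose is to give a simple proof of the following theorem of Forstneri\v c and L\'arusson (\cite{FL}, Theorem 2).

\begin{theorem} \label{t:main}
Every stratified Oka manifold is strongly dominable.
\end{theorem}

If $A$ is the first of the subvarieties $X_j$ that differs from $X$, then $X\setminus A$ is connected, and hence Oka. Theorem \ref{t:main} is therefore contained in the next statement, which is what we prove.

\begin{theorem} \label{t:open}
Let $A$ be a proper closed complex subvariety of a connected complex manifold $X$. If $X\setminus A$ is Oka, then $X$ is strongly dominable.
\end{theorem}

We know of two earlier routes to Theorem \ref{t:main}. The original proof is an induction over the strata. Each step uses Grauert's Oka principle, Siu's theorem on Stein neighbourhoods \cite{Siu}, and, crucially, an Oka principle for maps with a prescribed preimage of a subvariety whose complement is Oka (\cite{Forstneric2011}, Theorem 7.6.1). The last result concerns maps that leave the Oka manifold, and it carries the main analytic burden of the proof.

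Recently, An, Du, Guo, Wang, and Xie, building on work of OpenAI on K3 surfaces \cite{OpenAI}, showed that the manifold $X$ in Theorem \ref{t:open} is even Oka, as is every strongly dominable manifold (\cite{ADGWX}, Theorems 1.9 and 1.4). So the statement of Theorem \ref{t:open} is known. Their method propagates a local approximation property across $A$. From that property they reach entire maps by way of planar extension with parameters, approximation on polydiscs, and an induction over the faces of convex sets. We do not reprove their stronger conclusion.

The proof below uses the approximation property once. Apart from that, it needs only elementary complex analysis and the contraction principle. There are no sprays, no $\bar\partial$-equations, no induction over strata, and no sequence of approximations on an exhaustion.

The idea is as follows. Take a coordinate polydisc centred at $x$ whose side $\lvert z_0\rvert=1$ misses $A$, and approximate the chart near this side by a holomorphic map $g:\C^*\times\C^{n-1}\to X\setminus A$. There is a domain $D\subset\C^n$, biholomorphic to $\C^n$, whose part with $\lvert z_0\rvert\leq 1$ lies in the polydisc. The chart is defined on that part, $g$ is defined on the rest of $D$, and the two maps nearly agree where the parts meet. To make them agree exactly, we need a Laurent decomposition whose principal part converges on all of $D\cap\{\lvert z_0\rvert\geq 1\}$. The key observation is that the quadratic recurrence defining $D$ provides one (Lemma \ref{l:splitting}).

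Several ingredients are borrowed. The domain $D$ is a basin of attraction of a H\'enon map or, for $n\geq 3$, of a shift-like map \cite{Bedford-Pambuccian}. Such basins and their thinness are classical (see \cite{Rosay-Rudin}, Section 9). Reducing a gluing problem to an additive splitting is a standard method (see \cite{Forstneric2011}, Chapter 5), and our fixed point equation has the same form as the one in \cite{ADGWX}, Section 2.2, which is credited there to \cite{OpenAI}. Propagation along discs, gluing over an annulus, and polynomial source coordinates also appear in \cite{ADGWX}. What we add is the splitting on the whole of $D$, which allows a single gluing to produce the entire map.

\section{Laurent series split on a Fatou-Bieberbach domain} \label{s:splitting}

\noindent
In this section we construct the domain $D$ and prove the splitting lemma. Let $n\geq 2$ and write $z=(z_0,\ldots,z_{n-1})\in\C^n$. We continue the list of coordinates by polynomials $z_n,z_{n+1},\ldots$ on $\C^n$, defined recursively by
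\begin{equation} \label{e:recurrence}
z_j^2=\tfrac13 z_{j-1}+\tfrac23 z_{j+n-1}, \qquad j\geq 1.
\end{equation}
Let $D$ be the set of points $z\in\C^n$ at which $z_j\to 0$ as $j\to\infty$. Clearly $0\in D$. Set
\[ D^+=D\cap\{\lvert z_0\rvert\leq 1\}, \qquad D^-=D\cap\{\lvert z_0\rvert\geq 1\}, \qquad M=D^+\cap D^-. \]

\begin{lemma} \label{l:domain}
{\rm (a)} $D$ is open and biholomorphic to $\C^n$, and $z_j\to 0$ uniformly on compact subsets of $D$.

{\rm (b)} On $D^+$, we have $\lvert z_j\rvert\leq 1$ for all $j\geq 0$.
\end{lemma}

\begin{proof}
(a) This is a case of \cite{Rosay-Rudin}, Theorem 9.1, whose short proof we recall. The map $G(z)=(z_1,\ldots,z_n)$ is an automorphism of $\C^n$ with iterates $G^k(z)=(z_k,\ldots,z_{k+n-1})$, so $D$ is the basin of its fixed point $0$. Since $L=dG_0$ satisfies $L^n=-\frac12 I$, there is a norm in which $L$ multiplies all lengths by $\lambda=2^{-1/n}$. Fix $\theta$ with $\lambda<\theta<\sqrt\lambda$. Near $0$, the map $G$ multiplies lengths by at most $\theta$. Hence $D$ is open and $G^k=O(\theta^k)$ on compact subsets of $D$. On such sets,
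\[ L^{-k-1}G^{k+1}-L^{-k}G^k=L^{-k-1}(G-L)G^k=O\big((\theta^2/\lambda)^k\big). \]
Thus $L^{-k}G^k$ converges to a holomorphic map $\Psi:D\to\C^n$ with $\Psi(0)=0$ and $d\Psi_0=I$. As $\Psi$ is invertible near $0$ and $\Psi=L^{-k}\Psi G^k$ for all $k$, it is bijective.

(b) Suppose that $m=\max_{j}\lvert z_j\rvert>1$ at some point of $D^+$. The maximum is attained at an index $j\geq 1$, so \eqref{e:recurrence} gives $m^2\leq m$, which is absurd.
\end{proof}

Let $t_0,t_1,t_2,\ldots$ be independent variables. By a \textit{monomial} we mean a finite product $t^\mu=t_0^{\mu_0}t_1^{\mu_1}t_2^{\mu_2}\cdots$ with integer exponents, of which only $\mu_0$ may be negative. The formal series
\[ u=\sum_\mu u_\mu t^\mu, \qquad u_\mu\in\C, \qquad \lVert u\rVert=\sum_\mu\lvert u_\mu\rvert<\infty, \]
form a commutative Banach algebra $W$. We write $u(z)$ for the result of substituting $z_j$ for $t_j$ for all $j\geq 0$. By Lemma \ref{l:domain}(b), for each $z\in M$, the map $u\mapsto u(z)$ is an algebra homomorphism $W\to\C$ of norm $1$.

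Call $t^\mu$ \textit{inner} if $\mu_0\geq 1$, and \textit{outer} if $\mu_0\leq 0$ and $\mu_j\in\{0,1\}$ for all $j\geq 1$. Let $W^+$ and $W^-$ be the closed subspaces of $W$ spanned by the inner and the outer monomials, respectively.

\begin{lemma} \label{l:splitting}
{\rm (a)} If $u\in W^\pm$, then $u(z)$ defines a continuous function on $D^\pm$, holomorphic on $D^\pm\setminus M$. If $u\in W^+$, then $\lvert u(z)\rvert\leq\lVert u\rVert\,\lvert z_0\rvert$ on $D^+$.

{\rm (b)} There are linear maps $P^\pm:W\to W^\pm$ of norm at most $1$ such that
\[ u(z)=(P^+u)(z)+(P^-u)(z) \qquad\text{for all } u\in W \text{ and } z\in M. \]
\end{lemma}

\begin{proof}
(a) On $D^+$, every inner monomial is bounded by $\lvert z_0\rvert$, by Lemma \ref{l:domain}(b). On $D^-$, every outer monomial is bounded by $\prod_{j\geq 1}\max\{1,\lvert z_j\rvert\}$. On a compact subset of $D$, all but finitely many factors of this product are identically $1$, by Lemma \ref{l:domain}(a). So in both cases the series converges uniformly on compact sets.

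(b) We claim that every monomial has the same values on $M$ as a finite convex combination of inner and outer monomials. A monomial that is neither inner nor outer has a factor $t_j^2$ with $j\geq 1$. By \eqref{e:recurrence}, replacing this factor by $\frac13t_{j-1}+\frac23t_{j+n-1}$ does not change the values on $M$. The result is a convex combination of two monomials for which $\mu_1+\mu_2+\cdots$ is smaller, so the claim follows by induction on this sum.

Choose one such combination for each monomial $t^\mu$, and let $P^+t^\mu$ and $P^-t^\mu$ be its inner and outer parts. Both have norm at most $1$, so we may set $P^\pm u=\sum u_\mu P^\pm t^\mu$.
\end{proof}

\section{One Oka stratum suffices for strong dominability} \label{s:proof}

\noindent
We now prove Theorem \ref{t:open}, and with it Theorem \ref{t:main}, by means of the following gluing result. Here $\D$ is the open unit disc in $\C$.

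\begin{proposition} \label{p:gluing}
Let $X$ be a complex manifold of dimension $n\geq 2$ and $\Omega\subset X$ be an open subset that is Oka. Let $\varphi$ be a biholomorphism from a neighbourhood of $\overline\D^n$ in $\C^n$ onto an open subset of $X$, such that $\varphi(\partial\D\times\overline\D^{n-1})\subset\Omega$. Then $X$ is dominable at $\varphi(0)$.
\end{proposition}

\begin{proof}
We give $\C^n$ and $W^n$ the maximum norms and apply $P^\pm$ componentwise. For $z,v\in\C^n$, write
\[ z*v=(z_0e^{v_0},\,z_1+v_1,\,\ldots,\,z_{n-1}+v_{n-1}). \]
Then $(z*v)*w=z*(v+w)$, and each map $z\mapsto z*v$ preserves the Stein manifold $S=\C^*\times\C^{n-1}$.

\smallskip\noindent
\textit{Approximation.} For $r>0$, the compact set
\[ K_r=\{z\in S: \lvert z_0\rvert^{-1},\lvert z_0\rvert,\lvert z_1\rvert,\ldots,\lvert z_{n-1}\rvert\leq e^r\} \]
is holomorphically convex in $S$. Fix $\delta\in(0,1)$ so small that $\varphi$ is defined on $e^{3\delta}\overline\D^n$ and $\varphi(K_{3\delta})\subset\Omega$. Retracting $S$ onto $K_{3\delta}$, radially in each coordinate, we extend $\varphi\vert K_{3\delta}$ to a continuous map $S\to\Omega$. By the approximation property, there is a holomorphic map $g:S\to\Omega$ as close to $\varphi$ on $K_{2\delta}$ as we wish. Then $\gamma=\varphi^{-1}\circ g$ is close to the identity on $K_{2\delta}$, and
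\begin{equation} \label{e:transition}
g(z)=\varphi(z*c(z)), \qquad z\in K_{2\delta},
\end{equation}
where $c=(\log(\gamma_0/z_0),\gamma_1-z_1,\ldots,\gamma_{n-1}-z_{n-1})$ is holomorphic near $K_{2\delta}$ and $\epsilon=\max_{K_{2\delta}}\lvert c\rvert$ is as small as we wish.

Expand $c$ in a Laurent series $\sum c_\nu z^\nu$, where $\nu\in\Z\times\Z_{\geq 0}^{n-1}$ and $c_\nu\in\C^n$. With $\lvert\nu\rvert=\lvert\nu_0\rvert+\nu_1+\cdots+\nu_{n-1}$, the Cauchy estimates give $\lvert c_\nu\rvert\leq\epsilon e^{-2\delta\lvert\nu\rvert}$. We may therefore fix $g$ such that
\begin{equation} \label{e:small}
\sum_\nu (1+\lvert\nu\rvert)\,e^{\delta\lvert\nu\rvert}\,\lvert c_\nu\rvert\leq\delta.
\end{equation}

\smallskip\noindent
\textit{Correction.} Let $B$ be the closed ball of radius $\delta$ about $0$ in $W^n$. Define $C:B\to W^n$ by substituting $t*b$ into the series of $c$, that is,
\[ C(b)=\sum_\nu c_\nu\,(t_0e^{b_0})^{\nu_0}(t_1+b_1)^{\nu_1}\cdots(t_{n-1}+b_{n-1})^{\nu_{n-1}}. \]
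Here $c_\nu$ is multiplied by $\lvert\nu\rvert$ factors of the form $t_0e^{b_0}$, $t_0^{-1}e^{-b_0}$, or $t_j+b_j$. As a function of $b\in B$, each factor has norm and Lipschitz constant at most $e^\delta$. Their product thus has norm at most $e^{\delta\lvert\nu\rvert}$ and Lipschitz constant at most $\lvert\nu\rvert e^{\delta\lvert\nu\rvert}$. By \eqref{e:small}, the series converges, and $C$ maps $B$ into $B$ with Lipschitz constant at most $\delta<1$.

Hence $-P^-\circ C$ is a contraction of $B$. Let $b$ be its fixed point and set $a=P^+C(b)$. Then $a\in(W^+)^n$, $b\in(W^-)^n$, and $\lVert a\rVert,\lVert b\rVert\leq\delta$. For $z\in M$, we have $z*b(z)\in K_\delta$ by Lemma \ref{l:domain}(b), and Lemma \ref{l:splitting}(b) gives
\[ a(z)-b(z)=C(b)(z)=c(z*b(z)). \]
Applying \eqref{e:transition} at the point $z*b(z)$, we obtain
\begin{equation} \label{e:match}
g(z*b(z))=\varphi(z*a(z)), \qquad z\in M.
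\end{equation}

\smallskip\noindent
\textit{Gluing.} Using Lemma \ref{l:splitting}(a), define $F:D\to X$ by
\[ F(z)=\begin{cases} \varphi(z*a(z)) & \text{if } z\in D^+, \\ g(z*b(z)) & \text{if } z\in D^-. \end{cases} \]
The first line makes sense because $D^+\subset\overline\D^n$ and $\lvert a(z)\rvert\leq\delta$ on $D^+$. The second makes sense, however large $b(z)$ may be, because $D^-\subset S$ and $g$ is defined on all of $S$. By \eqref{e:match}, $F$ is well defined and continuous. It is holomorphic off the real hypersurface $\lvert z_0\rvert=1$, and hence on all of $D$ by Morera's theorem.

Since $a(z)=0$ when $z_0=0$, the map $z\mapsto z*a(z)$ fixes the origin, and its Jacobian matrix there is triangular with all diagonal entries equal to $1$. Thus $F(0)=\varphi(0)$ and $dF_0$ is invertible. It remains to precompose $F$ with a biholomorphism $\C^n\to D$ fixing $0$, which exists by Lemma \ref{l:domain}(a).
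\end{proof}

\begin{proof}[Proof of Theorem \ref{t:open}]
Let $x\in X$, and suppose first that $n=\dim X\geq 2$. Since $A$ has empty interior, a coordinate ball centred at $x$ contains a linear disc through $x$ that does not lie in $A$. This disc meets $A$ in a discrete set, so it contains a circle about $x$ that misses $A$. After a linear change of coordinates, the circle is $\partial\D\times\{0\}$. Stretching the last $n-1$ coordinates, we arrange that $\overline\D^n$ lies in the chart and $\partial\D\times\overline\D^{n-1}$ misses $A$. By Proposition \ref{p:gluing} with $\Omega=X\setminus A$, the manifold $X$ is dominable at $x$.

If $n=1$, we apply the case just proved to $X\times\C$ and $A\times\C$ at the point $(x,0)$, project the resulting map $\C^2\to X\times\C$ to $X$, and restrict it to a line through $0$ on which its derivative at $0$ is not zero. The case $n=0$ is trivial.
\end{proof}

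\end{document}
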